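\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\Ubar}{{\overline U_q^{H}\slt}}
\newcommand{\cat}{\mathscr{C}}
\newcommand{\catd}{\mathscr{D}}
\newcommand{\catHe}{\cat^{\dagger}}
\newcommand{\catdHe}{\catd^{\dagger}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\coev}{\overrightarrow{\operatorname{coev}}}
\newcommand{\ev}{\overrightarrow{\operatorname{ev}}}
\newcommand{\tev}{\overleftarrow{\operatorname{ev}}}
\newcommand{\tcoev}{\overleftarrow{\operatorname{coev}}}
\newcommand{\qn}[1]{\{#1\}}
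\newcommand{\brk}[1]{\langle #1\rangle}
\newcommand{\wb}{\overline}
\newcommand{\md}{\mathsf{d}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\RT}{\mathsf{F}}
\newcommand{\Zr}{\mathsf{Z}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Cob}{\mathcal{C}ob}
\newcommand{\La}{\mathscr{L}}
\newcommand{\dSu}{\widetilde\Sigma}
\newcommand{\dM}{\widetilde M}
\newcommand{\hS}{\widehat S}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{Balanced forms and the Hermitian TQFT from unrolled quantum $\slt$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Geer, Lauda, Patureau-Mirand and Sussan
that a non-semisimple category of modules over unrolled quantum $\slt$ is a
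Hermitian ribbon category, and that the associated TQFT is Hermitian. The proof
uses forms which are Hermitian up to the twist, and which can be tensored with
the $R$-matrix alone. It extends the Hermitian ribbon structure to all Hermitian
weight modules.
\end{abstract}

\maketitle

\section{Introduction}

For a topological quantum field theory to describe a quantum mechanical system,
its state spaces should carry inner products for which reversing a cobordism
amounts to taking an adjoint. The algebraic source of such inner products is
Turaev's notion of a Hermitian ribbon category \cite{Tu}. Kirillov \cite{Kir} and
Wenzl \cite{Wen} found this structure on the semisimplified categories of quantum
groups at roots of unity.

The TQFT of Blanchet, Costantino, Geer and Patureau-Mirand \cite{BCGP} is built
from a category that is not semisimple, the category $\cat$ of weight modules
over unrolled quantum $\slt$. In \cite{GLPS1}, Geer, Lauda, Patureau-Mirand and
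Sussan considered the subcategory $\catd$ generated by the simple and projective
modules with real weights. They showed that its objects, equipped with possibly
indefinite Hermitian forms, make up a Hermitian ribbon category $\catdHe$. This
note gives a simpler proof, which also covers the category $\catHe$ of all
Hermitian weight modules.

\begin{theo*}
The categories $\catHe$ and $\catdHe$ are Hermitian ribbon categories, with
conjugation given by the Hermitian adjoint.
\end{theo*}

The difficulty lies in the tensor product. The product of two Hermitian forms is
not compatible with the action of the quantum group. Inserting the $R$-matrix
restores compatibility but destroys the Hermitian symmetry. In \cite{GLPS1} the
braiding is therefore corrected by a half twist, constructed block by block, and
a list of identities is proved for the corrected braiding. The symmetry of the
resulting form is then checked one summand at a time. This rests on an orthogonal
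decomposition theorem, on the list of indecomposable objects of $\catd$, and on
an explicit computation of forms on the projective modules. The sequel
\cite{GLPS2} treats other quantum (super)groups. It keeps the corrected braiding,
proves symmetry for semisimple tensor products of simple modules, and concludes
by generic semisimplicity. That method is also the one used recently in
\cite{HK}.

Here we leave the $R$-matrix uncorrected and change the symmetry condition
instead. Call a compatible form \emph{balanced} if
\[
 b(v,w)=\wb{b(\theta w,v)},
\]
where $\theta$ is the twist. The form defined by the $R$-matrix fails to be
Hermitian by the double braiding, and $\theta_{V\otimes W}$ differs from
$\theta_V\otimes\theta_W$ by the same double braiding. So a tensor product of
balanced forms is balanced, by a computation of one line. The same line shows that
the braiding is unitary, and associativity is the Yang--Baxter equation. A square
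root of $\theta$, taken in the sense of linear algebra, serves only to match
balanced forms with Hermitian ones without changing adjoints.

The argument uses no classification of modules, no orthogonal decomposition and
no semisimplicity. This is why it applies to $\catHe$, where the decomposition
theorem of \cite{GLPS1} fails. After the theorem is proved we recover the
existence of a Hermitian form on every object of $\catd$, without computing one
(Proposition~\ref{P:exist}). We also check that the argument gives exactly the
tensor products and duals of \cite{GLPS1} (Proposition~\ref{P:compare}).

Several ingredients are not new. The involution on the quantum group, its effect
on the $R$-matrix and the twist, and the use of $R$ to tensor forms come from
\cite{Kir,Wen,GLPS1}; see also \cite{MS,DJN}. The correction of $R$ by a square
root goes back to Drinfeld \cite{Dr}. Balanced forms are a ribbon analogue of
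Hermitian forms on super vector spaces \cite{DM}, where the parity operator plays
the role of $\theta$, and a factor $\sqrt{-1}$ on the odd part converts them to
ordinary Hermitian forms.

In the last section we deduce the second theorem of \cite{GLPS1}. As in that
paper, cobordisms carry real cohomology classes and colors in $\catdHe$, and
surfaces are admissible.

\begin{theo*}
The non-semisimple TQFT $(\VV,\Zr)$ is Hermitian.
\end{theo*}

This deduction follows \cite{Tu,GLPS1} and is included for completeness. In
particular, mapping class groups act projectively by isometries of non-degenerate
Hermitian forms (Proposition~\ref{P:mcg}).

\section{Unrolled quantum $\slt$ and its ribbon category}

This section collects standard material from \cite{Oh,CGP}.

\subsection{The algebra and its weight modules}
Let $r\ge2$ be an integer. Put $q^x=e^{\pi\sqrt{-1}x/r}$, $\qn x=q^x-q^{-x}$ and
$\qn n!=\qn1\cdots\qn n$. The algebra $\Ubar$ has generators $E,F,K^{\pm1},H$ and
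relations
\begin{gather*}
 KE=q^2EK,\qquad KF=q^{-2}FK,\qquad [E,F]=\frac{K-K^{-1}}{q-q^{-1}},\qquad E^r=F^r=0,\\
 [H,K]=0,\qquad [H,E]=2E,\qquad [H,F]=-2F.
\end{gather*}
It is a Hopf algebra in which $K$ is grouplike, $H$ is primitive, and
\[
 \Delta(E)=1\otimes E+E\otimes K,\quad \Delta(F)=K^{-1}\otimes F+F\otimes1,\quad
 S(E)=-EK^{-1},\quad S(F)=-KF.
\]
We write $\cat$ for the category of finite dimensional modules on which $H$ is
diagonalizable and $K=q^H$. The eigenvalues of $H$ are the \emph{weights}, and a
module has \emph{degree} $g\in\C/2\Z$ if all its weights lie in $g$. As usual we
treat $\cat$ as a strict monoidal category, with unit $\unit=\C$.

\subsection{The ribbon structure}
The category $\cat$ is ribbon. Its braiding is $c_{V,W}=\tau R$, where $\tau$ is
the flip and $R=R_{V,W}$ is the operator on $V\otimes W$ given, along with its
inverse, by
\begin{equation}\label{E:R}
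 R=q^{H\otimes H/2}\sum_{n=0}^{r-1}a_n\,E^n\otimes F^n,\qquad
 R^{-1}=\Big(\sum_{n=0}^{r-1}(-1)^nq^{-n(n-1)}a_n\,E^n\otimes F^n\Big)q^{-H\otimes H/2}.
\end{equation}
Here $a_n=q^{n(n-1)/2}\qn1^{2n}/\qn n!$. We set $R_{21}=\tau R_{W,V}\tau$. The
operator $R$ commutes with tensor products of morphisms and satisfies
$R\Delta(x)=\Delta^{op}(x)R$. On $U\otimes V\otimes W$ one has
\begin{equation}\label{E:YB}
 R_{U\otimes V,W}=R_{13}R_{23},\qquad R_{U,V\otimes W}=R_{13}R_{12},\qquad
 R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\end{equation}
The twist $\theta$ is a natural automorphism of the identity functor with
$\theta_\unit=\Id$ and
\begin{equation}\label{E:twist}
 \theta_{V\otimes W}=(\theta_V\otimes\theta_W)R_{21}R,\qquad \theta_{V^*}=(\theta_V)^*.
\end{equation}
If $(e_i)$ is a basis of $V$, the left duality is $\coev_V(1)=\sum e_i\otimes e_i^*$
and $\ev_V(\varphi\otimes v)=\varphi(v)$. The right duality
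\begin{equation}\label{E:rightdual}
 \tev_V=\ev_V\,c_{V,V^*}(\theta_V\otimes\Id_{V^*}),\qquad
 \tcoev_V=(\Id_{V^*}\otimes\theta_V)\,c_{V,V^*}\,\coev_V
\end{equation}
is given by $\tev_V(v\otimes\varphi)=\varphi(K^{1-r}v)$ and
$\tcoev_V(1)=\sum e_i^*\otimes K^{r-1}e_i$.

In any ribbon category, closing either strand of the crossing $c_{V,V}^{\pm1}$
gives $\theta_V^{\pm1}$. If $\tr_1$ and $\tr_2$ denote the ordinary partial traces
over the first and second factor, this gives
\begin{equation}\label{E:curl}
 \theta_V=\tr_2\big((1\otimes K^{1-r})\,c_{V,V}\big),\qquad
 \theta_V^{-1}=\tr_1\big(c_{V,V}^{-1}\,(K^{r-1}\otimes1)\big).
\end{equation}

\subsection{Simple and projective modules}\label{SS:D}
The projective modules form an ideal: they are closed under retracts and under
tensor products with arbitrary modules. If $P$ is projective then so is $P^*$,
being a retract of $P^*\otimes P\otimes P^*$. Hence $P$ is also injective.

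Let $V_\alpha$, for $\alpha\in(\C\setminus\Z)\cup r\Z$, be the simple module of
highest weight $\alpha+r-1$. For $0\le n\le r-2$ let $S_n$ be the simple module of
highest weight $n$, and let $P_n$ be its projective cover. For $a\in\Z$ let
$\C^H_{ar}$ be the one-dimensional module of weight $ar$. Following \cite{GLPS1},
let $\catd$ be the full subcategory of $\cat$ generated by the $S_n$, $P_n$,
$\C^H_{ar}$ and the $V_\alpha$ with $\alpha$ real, under duals, tensor products,
retracts and direct sums.

The next two facts are in \cite[Section 5 and Propositions 6.2, 8.4]{CGP}. They
play no part in the proof of Theorem~\ref{T:main}.
\begin{enumerate}[(a)]
\item The simple modules are the $V_\alpha$ and the $S_n\otimes\C^H_{ar}$. The
indecomposable projective modules are the $V_\alpha$ and the
$P_n\otimes\C^H_{ar}$. Within each of these two lists, a module is determined by
its highest weight.
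\item $S_m\otimes S_n$ is a direct sum of simple and projective modules.
\end{enumerate}
By these facts and the Krull--Schmidt theorem, every object of $\catd$ is a direct
sum of simple modules and indecomposable projective modules, all with real
weights.

\section{Categorical preliminaries}

\subsection{Hermitian ribbon categories}
A \emph{conjugation} on a strict monoidal category sends each morphism
$f\colon V\to W$ to a morphism $f^\dagger\colon W\to V$, subject to
$f^{\dagger\dagger}=f$, $(fg)^\dagger=g^\dagger f^\dagger$ and
$(f\otimes g)^\dagger=f^\dagger\otimes g^\dagger$.

\begin{defi}[{\cite[II.5]{Tu}}]\label{D:Herm}
A ribbon category with a conjugation is \emph{Hermitian} if, for all objects $V$
and $W$,
\[
 c_{V,W}^\dagger=c_{V,W}^{-1},\qquad \theta_V^\dagger=\theta_V^{-1},\qquad
 \coev_V^{\,\dagger}=\tev_V,\qquad \ev_V^{\,\dagger}=\tcoev_V,
\]
where $\tev_V$ and $\tcoev_V$ are defined by \eqref{E:rightdual}.
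\end{defi}

\subsection{A square root of the twist}
Let $\Pi=\{z\in\C^*:-\pi/2<\arg z\le\pi/2\}$. Then $\C^*=\Pi\sqcup(-\Pi)$, and
$\Pi$ is stable under $z\mapsto1/\bar z$. The following is standard linear
algebra.

\begin{lemma}\label{L:sqrt}
An invertible operator $A$ on a finite dimensional complex vector space has a
unique square root $\sqrt A$ with eigenvalues in $\Pi$. If $B$ is another such
operator and $g$ is a linear map with $gA=Bg$, then $g\sqrt A=\sqrt B\,g$.
\end{lemma}
\begin{proof}
On a generalized eigenspace write $A=z^2(1+N)$, with $z\in\Pi$ and $N$ nilpotent,
and take $z\sum_k\binom{1/2}{k}N^k$. This proves existence. Let $X$ and $Y$ be any
square roots of $A$ and $B$ with eigenvalues in $\Pi$. Then $u=gX-Yg$ satisfies
$uX=-Yu$. As $X$ and $-Y$ have no common eigenvalue, $u=0$. The case $g=\Id$ gives
uniqueness.
\end{proof}

Set $s_V=\sqrt{\theta_V}$. The twist commutes with the action of $\Ubar$ and with
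all morphisms, so by the lemma $s$ does too. Thus $s$ is a natural automorphism of
the identity functor of $\cat$, with $s^2=\theta$ and $s_\unit=\Id$.

\subsection{The modified trace}
For $f\in\End_\cat(V\otimes W)$ let
$\ptr_R(f)=(\Id_V\otimes\tev_W)(f\otimes\Id_{W^*})(\Id_V\otimes\coev_W)$. By
\cite[Section 5]{CGP} there are linear maps $\mt_P\colon\End_\cat(P)\to\C$, one for
each projective $P$, such that $\mt_{P\otimes W}=\mt_P\circ\ptr_R$ for all $W$, and
$\mt_P(gf)=\mt_Q(fg)$ for all morphisms $f\colon P\to Q$, $g\colon Q\to P$ between
projectives. For $\alpha\notin\Z$,
\[
 \md(\alpha):=\mt_{V_\alpha}(\Id)=(-1)^{r-1}\frac{r\qn\alpha}{\qn{r\alpha}},
\]
which is real when $\alpha$ is real. The modified trace is needed only for the
TQFT.

\section{Hermitian ribbon structure from balanced forms}

By a \emph{form} we mean a non-degenerate sesquilinear form, antilinear in the
first variable, with no symmetry assumed. If $V$ and $W$ carry forms $b_V$ and
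$b_W$, the \emph{adjoint} of a linear map $f\colon V\to W$ is defined by
\[
 b_V(f^\dagger w,v)=b_W(w,fv).
\]
Taking adjoints is antilinear, reverses composition, and conjugates eigenvalues
and traces. It is an involution when the forms are Hermitian. An invertible map
$f$ is an isometry exactly when $f^\dagger=f^{-1}$.

The assignment $E^\dagger=F$, $F^\dagger=E$, $K^\dagger=K^{-1}$, $H^\dagger=H$
extends to an antilinear anti-involution of $\Ubar$, since $\bar q=q^{-1}$. One
reads off on the generators that
\begin{equation}\label{E:dagHopf}
 \Delta(x^\dagger)=(\dagger\otimes\dagger)\Delta^{op}(x),\qquad S(x^\dagger)=S(x)^\dagger .
\end{equation}
A form $b$ on $V\in\cat$ is \emph{compatible} if $b(x^\dagger v,w)=b(v,xw)$ for all
$x\in\Ubar$. For compatible forms the adjoint of a morphism $f$ is a morphism, as
one sees by taking adjoints in $fx=xf$.

A \emph{Hermitian module} is an object of $\cat$ with a compatible Hermitian form.
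Hermitian modules and all module maps between them form the category $\catHe$.
Those whose underlying module is in $\catd$ form the full subcategory $\catdHe$.

Given forms on $V$ and $W$, we always write $p$ for the product form
\[
 p(v\otimes w,v'\otimes w')=b_V(v,v')\,b_W(w,w').
\]
The first lemma is the only place where the formula for $R$ is used; compare
\cite{Wen,GLPS1}.

\begin{lemma}\label{L:R}
Let $V,W\in\cat$ carry compatible forms. Then
\begin{equation}\label{E:key}
 p(R\xi,R_{21}\zeta)=p(\xi,\zeta)\qquad\text{for all }\xi,\zeta\in V\otimes W,
\end{equation}
and $\theta_V$ and $s_V$ are isometries.
\end{lemma}
\begin{proof}
Write $\sharp$ for the adjoint with respect to $p$, so that
$(f\otimes g)^\sharp=f^\dagger\otimes g^\dagger$ for linear operators $f$ and $g$.
Since $H\otimes H$ is self-adjoint, $(q^{H\otimes H/2})^\sharp=q^{-H\otimes H/2}$.
Since $\qn k$ is purely imaginary for $k\in\Z$, we have
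$\bar a_n=(-1)^nq^{-n(n-1)}a_n$. So \eqref{E:R} gives
\[
 R_{21}^\sharp=\Big(q^{H\otimes H/2}\sum a_nF^n\otimes E^n\Big)^\sharp
 =\Big(\sum\bar a_nE^n\otimes F^n\Big)q^{-H\otimes H/2}=R^{-1},
\]
which is \eqref{E:key}.

Now take $W=V$. Then $\tau^\sharp=\tau$, so
$c_{V,V}^\sharp=(R_{21}\tau)^\sharp=\tau R^{-1}=\tau c_{V,V}^{-1}\tau$. Also
$\tr_2(A)^\dagger=\tr_2(A^\sharp)$ for every operator $A$ on $V\otimes V$, because
this holds for $A=f\otimes g$. By \eqref{E:curl},
\[
 \theta_V^\dagger=\tr_2\big(\tau c_{V,V}^{-1}\tau\,(1\otimes K^{r-1})\big)
 =\tr_1\big(c_{V,V}^{-1}(K^{r-1}\otimes1)\big)=\theta_V^{-1}.
\]
Hence $(s_V^\dagger)^{-1}$ is a square root of $\theta_V$. Its eigenvalues have the
form $1/\bar z$ with $z\in\Pi$, so it equals $s_V$ by Lemma~\ref{L:sqrt}.
\end{proof}

\begin{defi}
A compatible form $b$ on $V\in\cat$ is \emph{balanced} if
$b(v,w)=\wb{b(\theta_Vw,v)}$ for all $v,w\in V$.
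\end{defi}

\begin{prop}\label{P:dict}
The formula $b(v,w)=h(v,s_Vw)$ is a bijection between compatible Hermitian forms
$h$ and balanced forms $b$ on $V$. It does not change the adjoint of any morphism.
\end{prop}
\begin{proof}
Since $s_V$ is a module automorphism, the formula permutes the compatible forms on
$V$. Since $s_V$ is an isometry of every compatible form $h$,
\[
 \wb{b(\theta_Vw,v)}=\wb{h(s_V^2w,s_Vv)}=\wb{h(s_Vw,v)}.
\]
This equals $b(v,w)=h(v,s_Vw)$ for all $v,w$ if and only if $h$ is Hermitian. If
$f\colon V\to W$ is a morphism with Hermitian adjoint $f^\dagger$, naturality of
$s$ gives
\[
 b_V(f^\dagger w,v)=h_W(w,fs_Vv)=h_W(w,s_Wfv)=b_W(w,fv).\qedhere
\]
\end{proof}

It is therefore enough to construct tensor products and duals of balanced forms.

\begin{prop}\label{P:tensor}
If $b_V$ and $b_W$ are balanced, then
\[
 b_{V\otimes W}(\xi,\zeta)=p(\xi,R\zeta)
\]
is a balanced form on $V\otimes W$. This product is strictly associative, with
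unit $b_\unit(z,z')=\bar zz'$. Moreover $c_{V,W}^\dagger=c_{V,W}^{-1}$, and
$(f\otimes g)^\dagger=f^\dagger\otimes g^\dagger$ for all morphisms $f$ and $g$.
\end{prop}
\begin{proof}
The form is non-degenerate because $R$ is invertible. It is compatible by
\eqref{E:dagHopf}:
\[
 p(\xi,R\Delta(x)\zeta)=p(\xi,\Delta^{op}(x)R\zeta)=p(\Delta(x^\dagger)\xi,R\zeta).
\]
Using in turn \eqref{E:twist}, the balancing of $b_V$ and $b_W$, and \eqref{E:key},
we get
\[
 \wb{b_{V\otimes W}(\theta_{V\otimes W}\zeta,\xi)}
 =\wb{p\big((\theta_V\otimes\theta_W)R_{21}R\zeta,R\xi\big)}
 =p(R\xi,R_{21}R\zeta)=b_{V\otimes W}(\xi,\zeta).
\]
So $b_{V\otimes W}$ is balanced. Flipping both arguments of the third term turns it
into $p(\tau R\xi,R\tau R\zeta)=b_{W\otimes V}(c_{V,W}\xi,c_{V,W}\zeta)$. So
$c_{V,W}$ is an isometry.

By \eqref{E:YB}, the forms on $(U\otimes V)\otimes W$ and $U\otimes(V\otimes W)$ come
from the triple product form by inserting $R_{12}R_{13}R_{23}$ and
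$R_{23}R_{13}R_{12}$ in the second argument, and these operators are equal. The
form $b_\unit$ is a unit because $R_{\unit,V}=R_{V,\unit}=\Id$. Finally,
\[
 p\big((f^\dagger\otimes g^\dagger)\xi,R\zeta\big)=p\big(\xi,(f\otimes g)R\zeta\big)
 =p\big(\xi,R(f\otimes g)\zeta\big).\qedhere
\]
\end{proof}

\begin{prop}\label{P:dual}
Let $b_V$ be balanced, and let $j\colon V\to V^*$ be the antilinear bijection
$jv=b_V(v,\cdot)$. Then
\[
 b_{V^*}(jv,\varphi)=\varphi(v)
\]
defines a balanced form on $V^*$, for which $\tev_V^{\,\dagger}=\coev_V$.
\end{prop}
\begin{proof}
The formula is clearly sesquilinear and non-degenerate. By \eqref{E:dagHopf},
$x^\dagger(jv)=b_V(v,S(x^\dagger)\,\cdot)=j(S(x)v)$. Hence
\[
 b_{V^*}(x^\dagger jv,\varphi)=\varphi(S(x)v)=b_{V^*}(jv,x\varphi),
\]
and $b_{V^*}$ is compatible. By \eqref{E:twist} and Lemma~\ref{L:R},
$\theta_{V^*}(jw)=b_V(w,\theta_V\,\cdot)=j(\theta_V^{-1}w)$. Hence
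\[
 \wb{b_{V^*}(\theta_{V^*}jw,jv)}=\wb{b_V(v,\theta_V^{-1}w)}=b_V(w,v)=b_{V^*}(jv,jw),
\]
and $b_{V^*}$ is balanced.

The balancing of $b_V$ also gives $\sum_i\wb{b_V(e_i,v)}\,e_i^*=j(\theta_Vv)$, so
that
\[
 p\big(\coev_V(1),v\otimes\varphi\big)=\sum_ib_V(e_i,v)\,b_{V^*}(e_i^*,\varphi)
 =b_{V^*}(j(\theta_Vv),\varphi)=\varphi(\theta_Vv).
\]
Thus $p(\coev_V(1),\cdot)=\ev_V\,\tau\,(\theta_V\otimes\Id)$. Composing with $R$,
which commutes with $\theta_V\otimes\Id$, we obtain
\[
 b_{V\otimes V^*}(\coev_V(1),\cdot)=\ev_V\,c_{V,V^*}(\theta_V\otimes\Id)=\tev_V.
\]
This says that $\tev_V^{\,\dagger}=\coev_V$.
\end{proof}

\begin{theo}\label{T:main}
The categories $\catHe$ and $\catdHe$ are Hermitian ribbon categories. Their
braiding, twist and duality morphisms are those of $\cat$, and their conjugation
is the Hermitian adjoint.
\end{theo}
\begin{proof}
By Proposition~\ref{P:dict} we may view the objects of $\catHe$ as modules with
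balanced forms, and compute Hermitian adjoints with these forms.
Propositions~\ref{P:tensor} and~\ref{P:dual} lift the tensor product and the duals
of $\cat$ to $\catHe$. The forgetful functor to $\cat$ is then fully faithful and
strictly monoidal, so $\catHe$ inherits the ribbon structure.

The Hermitian adjoint is a contravariant involution, and it is monoidal by
Proposition~\ref{P:tensor}. The first three identities of Definition~\ref{D:Herm}
follow from Proposition~\ref{P:tensor}, Lemma~\ref{L:R} and
Proposition~\ref{P:dual}, respectively. For the fourth, put
$u=c_{V,V^*}(\theta_V\otimes\Id)=(\Id\otimes\theta_V)c_{V,V^*}$, so that
$u^\dagger=u^{-1}$. The adjoint of $\tev_V=\ev_V\,u$ is
$\coev_V=u^{-1}\,\ev_V^{\,\dagger}$, whence $\ev_V^{\,\dagger}=u\,\coev_V=\tcoev_V$.

The structure restricts to $\catdHe$, since $\catd$ contains $\unit$ and is closed
under tensor products and duals.
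\end{proof}

The rest of the section contains three complements. The first says that no object
of $\catd$ is lost in passing to $\catdHe$.

\begin{prop}\label{P:exist}
Every object of $\catd$ admits a compatible Hermitian form.
\end{prop}
\begin{proof}
For $V\in\cat$ let $V^\vee$ be the space of antilinear functionals on $V$, with the
action $(x\phi)(v)=\phi(x^\dagger v)$. It is an object of $\cat$ whose weights are
the conjugates of those of $V$. A compatible form $b$ on $V$ is the same as an
isomorphism $V\to V^\vee$, $w\mapsto b(\cdot,w)$.

Since $V^{\vee\vee}\cong V$ naturally, $\vee$ is a contravariant equivalence. It
preserves simple modules and, as projectives are injective, it preserves
indecomposable projective modules. If $V$ is of either kind and has real weights,
then $V^\vee$ has the same highest weight, so $V^\vee\cong V$ by
Section~\ref{SS:D}. Taking direct sums, every $V\in\catd$ has a compatible form $b$.

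For $|z|=1$, the pairing $z\,b(v,w)+\bar z\,\wb{b(w,v)}$ is Hermitian and satisfies
the compatibility identity. If $B$ is the matrix of $b$, this pairing is degenerate
only when $-z^2$ is an eigenvalue of $B^{-1}\wb B^{\,t}$. That excludes finitely many
values of $z$.
\end{proof}

The tensor product in \cite{GLPS1} is defined from a chosen \emph{half twist}: a
natural automorphism $s'$ of the identity functor with $(s')^2=\theta$,
$s'_\unit=\Id$ and $s'_{V^*}=(s'_V)^*$. The proof above applies to every such
choice.

\begin{prop}\label{P:compare}
On $\catd$, Proposition~\ref{P:dict} and Theorem~\ref{T:main} hold with any half
twist $s'$ in place of $s$. The resulting Hermitian forms are those of
\cite[Section 4]{GLPS1}, namely
\[
 h_{V\otimes W}(\xi,\zeta)=(h_V\otimes h_W)(\xi,\tau\mathsf X_{V,W}\zeta),\qquad
 h_{V^*}\big(h_V(v,\cdot),\varphi\big)=\varphi(v),
\]
where $\mathsf X_{V,W}=(s'_{W\otimes V})^{-1}c_{V,W}(s'_V\otimes s'_W)$.
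\end{prop}
\begin{proof}
For the first claim we only need $s'_V$ to be an isometry of every compatible form
$b$ on $V\in\catd$. By naturality $s$ and $s'$ commute, so $\epsilon=s's^{-1}$ is a
natural involution. Its eigenspaces $V_\pm\subset V$ lie in $\catd$. The restriction
of $b$ to $V_\pm\times V_\mp$ is a morphism $V_\mp\to V_\pm^\vee\cong V_\pm$, which
vanishes by naturality of $\epsilon$. Hence $\epsilon_V$ is an isometry, and so is
$s'_V=\epsilon_Vs_V$.

Substituting $b=h(\cdot,s'\,\cdot)$ in Proposition~\ref{P:tensor} gives
\[
 h_{V\otimes W}(\xi,\zeta)
 =(h_V\otimes h_W)\big(\xi,(s'_V\otimes s'_W)R\,(s'_{V\otimes W})^{-1}\zeta\big),
\]
and the operator here is $\tau\mathsf X_{V,W}$ by naturality. Likewise
$h_V(v,\cdot)=j(s'_Vv)$, so
$h_{V^*}(h_V(v,\cdot),\varphi)=\big((s'_{V^*})^{-1}\varphi\big)(s'_Vv)=\varphi(v)$.
\end{proof}

From now on we fix a Hermitian structure on each simple module of $\catd$. Let
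$P\in\catdHe$ be projective, let $\alpha\in\R\setminus\Z$, and put
$W=V_\alpha^*\otimes P$. The surjection $\kappa=\tev_{V_\alpha}\otimes\Id_P$ has a
section $\iota$, so there are morphisms
\begin{equation}\label{E:retract}
 P\xrightarrow{\ \iota\ }V_\alpha\otimes W\xrightarrow{\ \kappa\ }P
 \qquad\text{with}\qquad \kappa\iota=\Id_P=\iota^\dagger\kappa^\dagger .
\end{equation}

\begin{lemma}\label{L:trace}
If $P\in\catdHe$ is projective and $f\in\End_\cat(P)$, then
$\mt_P(f^\dagger)=\wb{\mt_P(f)}$.
\end{lemma}
\begin{proof}
Write $\ptr_R(\iota f\kappa)=z\Id_{V_\alpha}$. By Theorem~\ref{T:main}, $\ptr_R$
commutes with $\dagger$, so
$\ptr_R(\kappa^\dagger f^\dagger\iota^\dagger)=\bar z\Id_{V_\alpha}$. By
\eqref{E:retract} and the properties of $\mt$, we get $\mt_P(f)=z\,\md(\alpha)$ and
$\mt_P(f^\dagger)=\bar z\,\md(\alpha)$, where $\md(\alpha)$ is real.
\end{proof}

\section{Consequences for the non-semisimple TQFT}

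As in \cite{BCGP,GLPS1}, we now suppose that $r\notin4\Z$.

\subsection{The dagger of a decorated cobordism}
We use the category $\Cob$ of \cite[Section 5.1]{GLPS1}. An object
$\dSu=(\Sigma,\{p_i\},\omega,\La)$ consists of
\begin{itemize}
\item a closed oriented surface $\Sigma$ whose components are ordered and have base
points $*$;
\item finitely many signed framed points $p_i$, colored by objects of $\catdHe$;
\item a class $\omega\in H^1(\Sigma\setminus\{p_i\},*;\R/2\Z)$ and a Lagrangian
$\La\subset H_1(\Sigma;\R)$.
\end{itemize}
A morphism $\dM=(M,T,f,\omega,n)\colon\dSu_-\to\dSu_+$ consists, up to
diffeomorphism, of
\begin{itemize}
\item a compact oriented $3$-manifold $M$ with an identification
$f\colon\wb{\Sigma}_-\sqcup\Sigma_+\to\partial M$;
\item a $\catdHe$-colored ribbon graph $T\subset M$ ending at the marked points;
\item a class $\omega\in H^1(M\setminus T,*;\R/2\Z)$ extending those of $\dSu_\pm$,
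and an integer $n$.
\end{itemize}
In both cases $\omega$ sends each oriented meridian to the degree of the
corresponding color. Every connected component is required to be
\emph{admissible}: it contains a projective color, or a closed curve on which
$\omega$ is non-integral, meaning not in $\Z/2\Z$.

The composite of $\dM_1\colon\dSu_-\to\dSu$ and $\dM_2\colon\dSu\to\dSu_+$ is obtained
by gluing, and its integer is
\begin{equation}\label{E:Maslov}
 n_1+n_2-\mu(\La_1,\La,\La_2).
\end{equation}
Here $\La_1$ (respectively $\La_2$) consists of the classes in $H_1(\Sigma;\R)$ that
are homologous in $M_1$ to an element of $\La_-$ (respectively in $M_2$ to an
element of $\La_+$). The Maslov index $\mu$ is totally antisymmetric; see
\cite[Section 3]{BCGP}.

Let $T^\dagger$ be obtained from $T$ by reversing the orientation of its surface and
the direction of each edge, swapping the two bases of each coupon, and replacing
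the color of each coupon by its adjoint \cite[II.5]{Tu}. Put
\[
 \dM^\dagger=(\wb M,T^\dagger,f,\omega,-n).
\]

\begin{lemma}\label{L:cob}
The tuple $\dM^\dagger$ is a morphism $\dSu_+\to\dSu_-$, and $\dagger$ is a
conjugation on $(\Cob,\sqcup)$.
\end{lemma}
\begin{proof}
Reversing both $M$ and the edges of $T$ exchanges source and target, and preserves
oriented meridians and admissibility. So $\dM^\dagger$ is a morphism. The operation
is involutive, respects disjoint unions, and commutes with gluing the data
$(M,T,f,\omega)$. The integer of $\dM_1^\dagger\circ\dM_2^\dagger$ is
$-n_1-n_2-\mu(\La_2,\La,\La_1)$, which is the negative of \eqref{E:Maslov}.
\end{proof}

\subsection{The invariant of closed $3$-manifolds}
We recall the invariant $\Zr$ from \cite[Sections 2 and 3]{BCGP}. Let $\RT$ be the
Reshetikhin--Turaev functor. If a ribbon graph $\Gamma\subset S^3$ has an edge with
projective color $P$, cutting that edge gives a $(1,1)$-graph $\Gamma_P$, and
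$\RT'(\Gamma)=\mt_P(\RT(\Gamma_P))$ depends only on $\Gamma$.

The invariant $\Zr$ is multiplicative under disjoint union. Let $\dM$ be closed and
connected. If $\omega$ takes a non-integral value, then $M$ has a surgery
presentation $L\subset S^3$ which is \emph{computable}: $\omega$ is non-integral on
each meridian of $L$, and $T$ has a projective edge if $L$ is empty. Color each
component of $L$ by $\sum_{k=0}^{r-1}\md(\alpha+1-r+2k)V_{\alpha+1-r+2k}$, where
$\alpha$ lifts the value of $\omega$ on its meridian. For any computable
presentation,
\begin{equation}\label{E:Z}
 \Zr(\dM)=\eta\,\lambda^m\,\delta^{\,n-\sigma}\,\RT'(L\cup T).
\end{equation}
Here $L$ has $m$ components, $\sigma$ is the signature of its linking matrix,
$\eta$ and $\lambda$ are positive constants, and $\delta$ is a constant of modulus
one.\footnote{In the arXiv version of \cite{GLPS1}, $n$ is printed in the exponent
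of $\lambda$. We follow the definition in \cite{BCGP}.}

If $\omega$ is integral, then $T$ has an edge with a projective color $P$. Insert in
this edge any two coupons $P\to V_\alpha\otimes W\to P$ with composite $\Id_P$ and
$\alpha\notin\Z$, and extend $\omega$ in the unique compatible way. This makes
$\omega$ non-integral and does not change $\Zr$.

\begin{lemma}\label{L:Z}
Every closed $\dM$ in $\Cob$ satisfies $\Zr(\dM^\dagger)=\wb{\Zr(\dM)}$.
\end{lemma}
\begin{proof}
For a $\catdHe$-colored graph $\Gamma\subset\R^2\times[0,1]$, we regard
$\Gamma^\dagger$ as a graph in $\R^2\times[0,1]$ by reflecting in the middle
horizontal plane. This operation reverses composition and preserves tensor
products. It inverts crossings and twists, turns cups into the corresponding caps
and conversely, and takes adjoints of coupons. By Theorem~\ref{T:main}, the identity
$\RT(\Gamma^\dagger)=\RT(\Gamma)^\dagger$ holds on these generators, and hence for
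all $\Gamma$. By Lemma~\ref{L:trace}, $\RT'(\Gamma^\dagger)=\wb{\RT'(\Gamma)}$ for
every closed $\Gamma$ with a projective edge.

We may assume that $\dM$ is connected. We may also assume that $\omega$ is
non-integral. Indeed, inserting the coupons $\iota,\kappa$ of \eqref{E:retract} in
$\dM$ inserts $\kappa^\dagger,\iota^\dagger$ in $\dM^\dagger$, and changes neither
invariant. Let $L\cup T$ be a computable presentation of $\dM$. Then
$(L\cup T)^\dagger$ is a computable presentation of $\dM^\dagger$, with the same
colors on the surgery link and the opposite linking matrix. These colors are real
linear combinations of objects of $\catdHe$, because $\omega$ is real. So passing to
$\dM^\dagger$ conjugates $\RT'(L\cup T)$, fixes $m$ and negates $n-\sigma$. It
therefore conjugates \eqref{E:Z}.
\end{proof}

\subsection{The $(2+1)$-TQFT}
As in \cite[Section 5.3]{GLPS1}, let $\V(\dSu)$ be the vector space with basis
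$\Cob(\emptyset,\dSu)$, modulo the subspace $K_{\dSu}$ of those $y$ with
$\Zr(\dM'\circ y)=0$ for all $\dM'\in\Cob(\dSu,\emptyset)$. Cobordisms act on these
spaces by composition. The TQFT is
\[
 \VV(\dSu)=\bigoplus_{k\in\Z}\V(\dSu\sqcup\hS_k),\qquad
 \VV(\dM)=\bigoplus_{k\in\Z}\V(\dM\sqcup\Id_{\hS_k}).
\]
Here the $\hS_k$ are the decorated spheres of \cite{BCGP}, whose points are colored
by $V_0$ and by one-dimensional modules. We use only that they are objects of
$\Cob$.

\begin{theo}\label{T:TQFT}
Each space $\VV(\dSu)$ carries a non-degenerate Hermitian pairing, such that
\[
 \brk{x,\VV(\dM)y}_{\VV(\dSu_+)}=\brk{\VV(\dM^\dagger)x,y}_{\VV(\dSu_-)}
\]
for every $\dM\colon\dSu_-\to\dSu_+$ and all $x\in\VV(\dSu_+)$, $y\in\VV(\dSu_-)$.
That is, $(\VV,\Zr)$ is a Hermitian TQFT.
\end{theo}
\begin{proof}
For $\dM_1,\dM_2\in\Cob(\emptyset,\dSu)$ set
$\brk{\dM_1,\dM_2}=\Zr(\dM_1^\dagger\circ\dM_2)$, and extend sesquilinearly. This
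pairing is Hermitian by Lemmas~\ref{L:cob} and~\ref{L:Z}. Its radical is $K_{\dSu}$,
because $\dagger$ maps $\Cob(\emptyset,\dSu)$ onto $\Cob(\dSu,\emptyset)$. So it
induces a non-degenerate Hermitian pairing on $\V(\dSu)$. The equality
\[
 \dM_1^\dagger\circ(\dM\circ\dM_2)=(\dM^\dagger\circ\dM_1)^\dagger\circ\dM_2
\]
shows that $\V(\dM^\dagger)$ is the adjoint of $\V(\dM)$. Give $\VV(\dSu)$ the
orthogonal sum of these pairings, and use
$(\dM\sqcup\Id)^\dagger=\dM^\dagger\sqcup\Id$.
\end{proof}

Let $g$ be an orientation preserving diffeomorphism of $\Sigma$ which preserves the
base points, the colored points and $\omega$. Let $\dM_g$ be its mapping cylinder,
with $n=0$. The operators $\VV(\dM_g)$ form the projective mapping class group
representation of \cite{BCGP}.

\begin{prop}\label{P:mcg}
Each $\VV(\dM_g)$ is an isometry of $\VV(\dSu)$. Hence this projective
representation takes values in a possibly indefinite unitary group.
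\end{prop}
\begin{proof}
Reversing the interval identifies $\dM_g^\dagger$ with $\dM_{g^{-1}}$. In the
composite $\dM_{g^{-1}}\circ\dM_g$ we have $\La_1=\La_2$, so the Maslov index in
\eqref{E:Maslov} vanishes. Thus $\dM_g^\dagger\circ\dM_g=\Id$, and
Theorem~\ref{T:TQFT} applies.
\end{proof}

\end{document}
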